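\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{smt}{Stable Manifold Theorem}
\newtheorem*{sier}{Sierpi\'nski's Theorem}
\theoremstyle{remark}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tor}{\mathfrak{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Diff}{\mathrm{Diff}(\C^n,0)}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\title[Closed leaves foliations via invariant continua]
{Stable analytic sets of closed leaves foliations via invariant continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lf$ be a compact leaf of a holomorphic foliation whose leaves are closed
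in some neighborhood of $\Lf$. Rib\'on proved that $\Lf$ lies in an invariant
analytic set of larger dimension formed by compact stable leaves, namely the
saturation of the torsion locus of its holonomy group. We give a short
elementary proof.

The new step is a compactness argument. If finitely many local homeomorphisms
of Euclidean space share a fixed point and generate a pseudogroup with finite
orbits, then they have a common non-trivial invariant continuum through that
point. This makes the theories of solvable and pro-algebraic groups unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of a recent theorem of
Rib\'on \cite{Rib26}. Its background is the periodic orbit conjecture, which
predicts that if a compact manifold is foliated by compact leaves then every
leaf is stable. This fails for smooth foliations \cite{Sul}, holds for
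holomorphic foliations of K\"ahler manifolds \cite{EMS}, and is open for general
holomorphic foliations. Rib\'on's theorem is a partial result whose hypothesis
involves only a neighborhood of one leaf.

\begin{defi}\label{def:closed}
Let $\F$ be a holomorphic foliation of codimension $n\geq 1$ on a complex
manifold $M$, and let $\Lf$ be a compact leaf. The pair $(\F,\Lf)$ is a
\emph{closed leaves foliation} if $\Lf$ has an open neighborhood $U$ such that
every leaf of the restriction $\F_U$ is closed in $U$. A leaf contained in an
invariant set $V$ is \emph{stable} for $\F_V$ if it has a basis of invariant
neighborhoods in $V$.
\end{defi}

\begin{thm}[{\cite[Theorem 1]{Rib26}}]\label{thm:main}
Let $(\F,\Lf)$ be a closed leaves foliation and let $G$ be the holonomy group of
$\Lf$. The saturation of the torsion locus $\Tor_G$ is an $\F$-invariant germ of
analytic set $(V,\Lf)$ with $\dim V>\dim\F$. All leaves of $\F_V$ are compact
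and stable.
\end{thm}

Let us explain the statement. A choice of coordinates on a transversal makes $G$
a finitely generated subgroup of the group $\Diff$ of germs of biholomorphisms
fixing $0$. The following notions are taken from \cite{Rib26}.

\begin{defi}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D_0\phi$, where
$\phi\in\Diff$. We write $\mm(\phi)$ for the least $m\geq 1$ such that
$\lambda_1^m,\dots,\lambda_n^m$ generate a torsion-free subgroup of $\C^*$. The
\emph{torsion locus} of a subgroup $G$ of $\Diff$ is the germ of analytic set
\[
 \Tor_G=\bigcap_{\phi\in G}\fix(\phi^{\mm(\phi)}).
\]
\end{defi}

By noetherianity, finitely many terms of this intersection suffice. The holonomy
group of a closed leaves foliation is induced by a pseudogroup with finite
orbits, so the heart of the matter is the next result.

\begin{thm}[{cf.\ \cite[Theorems 3 and 4]{Rib26}}]\label{thm:group}
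Let $G$ be a subgroup of $\Diff$ with the finite orbits property
(Definition \ref{def:fo}). Then $\dim\Tor_G\geq 1$. If $G$ is finitely
generated, then $\Tor_G$ is $G$-invariant and $G_{|\Tor_G}$ is a finite group.
\end{thm}

The case $n=1$ goes back to Mattei and Moussu \cite{MM}, and the case of cyclic
groups with $n=2$ is due to Lisboa and Rib\'on \cite{LR}. The only general proof
known to us is that of \cite{Rib26}, on which the sequel \cite{Rib26b} relies.
It first treats cyclic groups, by means of semianalytic sets and Zariski
closures of groups of formal diffeomorphisms. It then deduces from the
recurrence theorem of \cite{Rib15} that $G$ is virtually solvable. Finally, it
applies the Lie--Kolchin theorem and a descending induction on invariant
subvarieties. The finiteness of $G_{|\Tor_G}$ is derived from a structure
theorem for pro-algebraic groups.

We use none of these tools. Our proof of Theorem \ref{thm:group} has three steps.
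\begin{itemize}
\item If $G$ is finitely generated, it has a finite index normal subgroup $H$
whose linear parts have no root of unity other than $1$ as an eigenvalue, and
$\Tor_G=\fix(H)$ (Proposition \ref{pro:torsion}).
\item An element of $H$ is the identity on every continuum through $0$ that it
preserves (Proposition \ref{pro:cyclic}).
\item The generators of $H$ preserve a common non-trivial continuum through $0$
(Proposition \ref{pro:continuum}).
\end{itemize}
Beyond basic facts on analytic sets, rings and holonomy, we quote only the
stable manifold theorem and Sierpi\'nski's theorem on continua.

The first step combines an estimate of Shub and Sullivan \cite{SS} with the
congruence argument of Selberg and Borel \cite{Sel,Bor}. We prove both. The
second step follows the strategy of \cite{LR} and \cite[Proposition 4]{Rib26},
in which eigenvalues are shown to be locally constant and Sierpi\'nski's theorem
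is applied. Here the Shub--Sullivan estimate takes the place of Zariski
closures, and semianalytic sets are not needed.

The third step is the main novelty. Rib\'on noticed that a continuum through $0$
preserved by all the generators lies in the torsion locus near $0$
\cite[Proposition 9]{Rib26}, but he constructs invariant continua directly only
for a single map. For one map such constructions go back to Birkhoff (see
\cite{KP}), and the nested components that we use appear in \cite{MM} and
\cite{RR}. Limits of long paths in the generators play a related role in the
work of Auslander, Glasner and Weiss on zero-dimensional flows \cite{AGW}. We
have not found Proposition \ref{pro:continuum} for several maps in the
literature.

Theorem \ref{thm:main} is proved in full. We do not revisit the further results
of \cite{Rib26} on virtual solvability, formal varieties and projective
manifolds. The three steps occupy sections \ref{sec:neat}, \ref{sec:cyclic} and
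\ref{sec:general}, while section \ref{sec:fo} introduces the finite orbits
property. Theorem \ref{thm:main} is deduced in section \ref{sec:foliations}.

\section{Weakly neat linear parts}\label{sec:neat}

No hypothesis on orbits is needed in this section.

\subsection{Preliminaries}

\begin{defi}
A matrix $A\in\mathrm{GL}(n,\C)$ is \emph{weakly neat} if none of its
eigenvalues is a root of unity different from $1$.
\end{defi}

\begin{rem}\label{rem:powers}
If $\lambda^k$ is a root of unity and $k\neq0$, then so is $\lambda$. Hence all
powers of a weakly neat matrix are weakly neat, and every invertible matrix has
a weakly neat positive power. Note also that $D_0\phi^{\mm(\phi)}$ is weakly
neat for every $\phi\in\Diff$.
\end{rem}

\begin{lemma}[cf.\ \cite{SS}]\label{lem:ss}
Let $\phi$ be a germ of biholomorphism fixing $x\in\C^n$, with $D_x\phi$ weakly
neat. For every $k\geq1$, the sets $\fix(\phi^k)$ and $\fix(\phi)$ have the same
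germ at $x$.
\end{lemma}

\begin{proof}
Put $A=D_x\phi$ and $v=\phi(z)-z$. As $z\to x$, the derivative of $\phi^j$ tends
to $A^j$ uniformly on the segment from $z$ to $\phi(z)$. Thus
$\phi^{j+1}(z)-\phi^j(z)=A^jv+o(|v|)$. Adding these for $0\leq j<k$ gives
\[
 \phi^k(z)-z=(I+A+\dots+A^{k-1})\,v+o(|v|).
\]
The matrix in parentheses is invertible, since the zeros of
$1+t+\dots+t^{k-1}$ are roots of unity different from $1$. So for $z$ near $x$
the left side vanishes if and only if $v=0$.
\end{proof}

\begin{lemma}[cf.\ \cite{Sel,Bor}]\label{lem:selberg}
A finitely generated subgroup $\Lambda$ of $\mathrm{GL}(n,\C)$ has a finite
index normal subgroup consisting of weakly neat matrices.
\end{lemma}

\begin{proof}
We have $\Lambda\subset\mathrm{GL}(n,R)$ for some finitely generated subring $R$
of $\C$. The residue fields of a finitely generated ring at its maximal ideals
are finite. Choose a maximal ideal $\mathfrak a$ of $R$, of residue
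characteristic $p$, and a maximal ideal $\mathfrak b$ of $R[1/p]$, of residue
characteristic $q$. Then $q\neq p$. The matrices of $\Lambda$ congruent to $I$
modulo both ideals form a finite index normal subgroup.

If one of them is not weakly neat, some power $A$ of it has an eigenvalue of
prime order $\ell$. Then $\det(I+A+\dots+A^{\ell-1})=0$. Reducing this equation,
we find $\ell^n=0$ in both residue fields. Hence $p=\ell=q$, a contradiction.
\end{proof}

\subsection{The torsion locus as a fixed point set}

\begin{pro}\label{pro:torsion}
Let $G$ be a finitely generated subgroup of $\Diff$. There is a finite index
normal subgroup $H$ of $G$ such that $D_0h$ is weakly neat for all $h\in H$ and
$\Tor_G=\fix(H)$. In particular $\Tor_G$ is $G$-invariant and $G_{|\Tor_G}$ is
finite.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:selberg} to the group of linear parts, and let $H$ be the
preimage in $G$ of the resulting subgroup. By Lemma \ref{lem:ss} and Remark
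\ref{rem:powers},
\begin{equation}\label{equ:max}
 \fix(\phi^k)\subset\fix(\phi^{k\,\mm(\phi)})=\fix(\phi^{\mm(\phi)})
\end{equation}
for all $\phi\in G$ and $k\geq1$. For $k=|G:H|$ we have $\phi^k\in H$, so
$\fix(H)\subset\Tor_G$. Conversely, Lemma \ref{lem:ss} gives
$\Tor_G\subset\fix(h^{\mm(h)})=\fix(h)$ for every $h\in H$. Since $H$ is normal,
$G$ preserves $\fix(H)$, and it acts on it through $G/H$.
\end{proof}

\section{Pseudogroups with finite orbits}\label{sec:fo}

Pseudogroups are understood in the usual sense. In particular, they contain the
inverses, restrictions and compositions of their elements.

\begin{defi}\label{def:fo}
A subgroup $G$ of $\Diff$ has the \emph{finite orbits property} if there is a
pseudogroup $\G$ of biholomorphisms between open subsets of $\C^n$ such that all
orbits of $\G$ are finite and every element of $G$ is the germ at $0$ of an
element of $\G$.
\end{defi}

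This property passes to subgroups. It restricts the eigenvalues at fixed points
through the following classical fact (see \cite[p.~26]{Rue}).

\begin{smt}
Let $\phi$ be a local biholomorphism fixing $x$. If $D_x\phi$ has an eigenvalue
of modulus less than $1$, then there is $z\neq x$ such that $\phi^j(z)$ is
defined for all $j\geq0$ and tends to $x$.
\end{smt}

\begin{lemma}[cf.\ \cite{LR,Rib26}]\label{lem:spectrum}
Let $\phi$ belong to a holomorphic pseudogroup with finite orbits. Then the
spectrum of $D_z\phi$ is locally constant for $z\in\fix(\phi)$.
\end{lemma}

\begin{proof}
An orbit as in the stable manifold theorem is infinite, because $\phi$ is
injective. Applying the theorem to $\phi$ and $\phi^{-1}$, we see that all
eigenvalues of $A(z)=D_z\phi$ have modulus $1$ when $z\in\fix(\phi)$. Therefore
\[
 \overline{\tr\big(A(z)^j\big)}=\tr\big(A(z)^{-j}\big)
 \qquad (z\in\fix(\phi),\ j\geq 1).
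\]
So $\tr(A^j)$ and its conjugate are both holomorphic on the analytic set
$\fix(\phi)$. By the open mapping theorem, $\tr(A^j)$ is locally constant there.
The traces for $1\leq j\leq n$ determine the spectrum.
\end{proof}

\section{Cyclic groups with finite orbits}\label{sec:cyclic}

A \emph{continuum} is a non-empty compact connected set. We recall the following
result \cite[Theorem 6.1.27]{Eng}.

\begin{sier}
If a continuum is the union of countably many pairwise disjoint closed sets,
then only one of them is non-empty.
\end{sier}

\begin{pro}\label{pro:cyclic}
Let $\phi$ belong to a holomorphic pseudogroup with finite orbits. Suppose that
$\phi(0)=0$ and that $D_0\phi$ is weakly neat. If $K$ is a continuum in the
domain of $\phi$ with $0\in K$ and $\phi(K)=K$, then $K\subset\fix(\phi)$.
\end{pro}

\begin{proof}
Every iterate $\phi^k$ belongs to the pseudogroup and is defined in a
neighborhood of $K$. For $k\geq 1$ put
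\[
 P_k=K\cap\fix(\phi^k),\qquad
 K_k=\{z\in P_k: D_z\phi^k\text{ is weakly neat}\}.
\]
All points of $K$ are periodic, since orbits are finite and $\phi$ permutes $K$.
Moreover $D_z\phi^{km}=(D_z\phi^k)^m$ for $z\in P_k$. By Remark
\ref{rem:powers}, the sets $K_k$ cover $K$, and $K_k\subset K_l$ whenever $k$
divides $l$.

Lemma \ref{lem:spectrum} shows that $K_k$ is open and closed in the compact set
$P_k$. If $k$ divides $l$, Lemma \ref{lem:ss} applied to $\phi^k$ shows that
$P_l$ and $P_k$ coincide near every point of $K_k$. Hence $K_k$ is compact and
open in $K_l$. It follows that
\[
 K_{1},\quad K_{2!}\setminus K_{1!},\quad K_{3!}\setminus K_{2!},\quad\dots
\]
are pairwise disjoint compact sets with union $K$. The first one contains $0$,
so $K=K_1$ by Sierpi\'nski's theorem.
\end{proof}

\section{General groups with finite orbits}\label{sec:general}

\subsection{A common invariant continuum}

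The next result is purely topological.

\begin{pro}\label{pro:continuum}
Let $B\subset\C^n$ be an open ball centered at $0$. Let $S$ be a finite set of
homeomorphisms between open neighborhoods of $\overline B$, each fixing $0$.
Suppose that $S$ is closed under inversion and generates a pseudogroup with
finite orbits. Then there is a continuum $K\subset\overline B$ such that
$0\in K$, $K\cap\partial B\neq\emptyset$ and $s(K)=K$ for all $s\in S$.
\end{pro}

\begin{proof}
We can assume that $S$ contains the identity. Put $C_0=\overline B$, and let
$C_{j+1}$ be the connected component of $0$ in the compact set
\[
 E_j=\{z\in C_j: s(z)\in C_j\text{ for all }s\in S\}.
\]
The $C_j$ form a decreasing sequence of continua containing $0$, so
$K=\bigcap_jC_j$ is a continuum containing $0$. From $s(C_{j+1})\subset C_j$ we
get $s(K)\subset K$. Equality holds because $s^{-1}\in S$. It remains to find a
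point of $K$ on $\partial B$.

Boundaries will be taken in $\C^n$. We claim that
\begin{equation}\label{equ:boundary}
 \text{for every }z\in\partial C_{j+1}\text{ there is }s\in S\text{ with }
 s(z)\in\partial C_j.
\end{equation}
Otherwise all the points $s(z)$, including $z$ itself, are interior to $C_j$.
Then a small ball centered at $z$ lies in $E_j$. Being connected, it lies in
$C_{j+1}$, which contradicts $z\in\partial C_{j+1}$.

Each $\partial C_r$ is non-empty, since $C_r$ is a non-empty compact subset of
$\C^n$. Starting from a point of $\partial C_r$ and using \eqref{equ:boundary}
repeatedly, we obtain a chain $w_r,\dots,w_0$ with
\begin{equation}\label{equ:chain}
 w_j\in\partial C_j,\qquad w_j=s_j(w_{j+1}),\qquad s_j\in S.
\end{equation}
The set $S$ is finite and the sets $\partial C_j$ are compact. Letting
$r\to\infty$ along a diagonal subsequence, we get an infinite sequence
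$(w_j)_{j\geq0}$ that satisfies \eqref{equ:chain} for all $j$.

All the $w_j$ lie in one orbit, which is finite. So some point $w$ equals $w_j$
for infinitely many $j$. Then $w$ belongs to infinitely many $C_j$, and thus to
$K$. Since $K$ is invariant, \eqref{equ:chain} gives $w_0\in K$. Finally,
$w_0\in\partial C_0=\partial B$.
\end{proof}

\subsection{The dimension of the torsion locus}

\begin{proof}[Proof of Theorem \ref{thm:group}]
Suppose first that $G$ is finitely generated, and take $\G$ as in Definition
\ref{def:fo} and $H$ as in Proposition \ref{pro:torsion}. Only the inequality
$\dim\fix(H)\geq1$ is left to prove.

The group $H$ has finite index in $G$, so it is finitely generated. Let
$S\subset\G$ consist of representatives of finitely many generators of $H$,
together with their inverses. Proposition \ref{pro:continuum}, applied to a
small ball, provides a continuum $K\neq\{0\}$ through $0$ that is preserved by
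every $s\in S$. By Proposition \ref{pro:cyclic}, every $s\in S$ fixes $K$
pointwise. Hence the germ of $K$ at $0$ is contained in $\fix(H)$. As $K$ is
connected, $0$ is not isolated in it. Therefore the analytic germ $\fix(H)$ has
positive dimension.

For arbitrary $G$, there are $\phi_1,\dots,\phi_r\in G$ with
$\Tor_G=\bigcap_{i}\fix(\phi_i^{\mm(\phi_i)})$. This germ contains the torsion
locus of $\langle\phi_1,\dots,\phi_r\rangle$, which has positive dimension by
the first case.
\end{proof}

\begin{rem}
Although we do not need it, the description of $\Tor_G$ in
\cite[Theorem 4]{Rib26} follows quickly. Let $G$ be finitely generated, and let
$G_0$ be the preimage in $G$ of the identity component of the Zariski closure of
its group of linear parts. Then $\Tor_G=\fix(G_0)$.

Indeed, $G_0$ has finite index, so $\fix(G_0)\subset\Tor_G$ by
\eqref{equ:max}. For the converse, note that the linear parts act on the Zariski
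tangent space $E$ of $\Tor_G$ through a finite group. So does their Zariski
closure, and hence $G_0$ acts trivially on $E$. Embed $\Tor_G$ in a smooth germ
with tangent space $E$. For $\phi\in G_0$, the finite order map $\phi_{|\Tor_G}$
extends to an automorphism of this smooth germ that is tangent to the identity.
By Lemma \ref{lem:ss}, the extension fixes $\Tor_G$ pointwise.
\end{rem}

\section{Foliations with closed leaves}\label{sec:foliations}

The passage from groups to foliations is standard, and amounts to Reeb's local
stability theorem (see \cite{CLN}). We include the details because the torsion
locus may be singular.

Let $(\F,\Lf)$ and $U$ be as in Definition \ref{def:closed}. If $\F$ has
singular points, we delete them from $U$. A \emph{flow box} is a holomorphic
chart $\Delta\times T\subset U$, where $\Delta$ and $T$ are balls and the
plaques are the sets $\Delta\times\{t\}$. We identify $T$ with the transversal
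$\{0\}\times T$. Fix a flow box centered at a point of $\Lf$, regard this point
as $0\in T\subset\C^n$, and let $G<\Diff$ be the holonomy group of $\Lf$. It is
finitely generated because $\Lf$ is compact.

\subsection{From closed leaves to finite orbits}

\begin{lemma}\label{lem:closed}
Every leaf of $\F_U$ meets the transversal of any flow box in a closed discrete
set. In particular, $G$ has the finite orbits property.
\end{lemma}

\begin{proof}
The intersection is closed by hypothesis, and countable because leaves are
second countable. If it is non-empty, it has an isolated point by Baire's
theorem. Holonomy along the leaf carries this point to any other point of the
intersection, so all of them are isolated.

Let $T'\Subset T$ be an open neighborhood of $0$. The holonomy pseudogroup of
$\F_U$ on $T'$ contains representatives of all elements of $G$. Its orbits are
the intersections of leaves with $T'$, and these are finite.
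\end{proof}

\subsection{A first integral and stability}

By Theorem \ref{thm:group}, the germ $\Tor=\Tor_G$ is $G$-invariant, it has
positive dimension, and $\Gamma=G_{|\Tor}$ is finite.

Given a path $c$ in $\Lf$ from a point $x$ to $0$, holonomy along $c$ defines a
germ of submersion $\pi_c:(M,x)\to(T,0)$. Its fibers are plaques, and
$\pi_c(y)$ lies in the leaf of $y$. Changing the path $c$ composes $\pi_c$ with
an element of $G$.

\begin{lemma}\label{lem:integral}
There are an open neighborhood $\Omega\subset U$ of $\Lf$, a closed analytic
subset $V'$ of $\Omega$ and a holomorphic map $F:V'\to\C^N$ such that:
\begin{enumerate}
\item[(a)] the germ of $V'$ at $x\in\Lf$ is $\pi_c^{-1}(\Tor)$ for any path $c$
in $\Lf$ from $x$ to $0$;
\item[(b)] a leafwise path in $\Omega$ that meets $V'$ is contained in a fiber
of $F$;
\item[(c)] every fiber of $F$ coincides with a plaque near each of its points.
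\end{enumerate}
\end{lemma}

\begin{proof}
Let $f:(\Tor,0)\to\C^N$ have as components the coefficients of the polynomials
\[
 \prod_{\gamma\in\Gamma}(t-z_i\circ\gamma),\qquad 1\leq i\leq n.
\]
This germ is $G$-invariant. The coordinate $z_i$ is a root of the $i$-th
polynomial, so $f$ has a representative $f:Z\to\C^N$ whose fibers have at most
$|\Gamma|^n$ points. By invariance, the germ at $x$ of the pair
$(\pi_c^{-1}(Z),f\circ\pi_c)$ does not depend on $c$.

For each $x\in\Lf$, represent this pair on a small flow box that meets $\Lf$ in
a single plaque (Lemma \ref{lem:closed}). At every point $y$ of that plaque, the
representative induces the germ attached to $y$. Choose finitely many of these
boxes $O_i$, and open sets $O_i'\Subset O_i$ that cover $\Lf$. The points of
$\overline{O_i'}\cap\overline{O_j'}$ at which the two pairs have different germs
form a compact set disjoint from $\Lf$. Let $\Omega$ be the complement of these
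compact sets in $\bigcup_iO_i'$.

On $\Omega$ the pairs glue to a pair $(V',F)$ satisfying (a). Locally it is the
pull-back of $(Z,f)$ by a submersion defining $\F$, which gives (b). Property
(c) holds because the fibers of $f$ are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lf'$ be any compact leaf contained in $V'$, and let $a$ be the value of
$F$ on it. By (c), $\Lf'$ is open in $F^{-1}(a)$. So every sufficiently small
open neighborhood $O$ of $\Lf'$ satisfies $O\Subset\Omega$ and
$\overline O\cap F^{-1}(a)=\Lf'$. Choose $\delta>0$ such that $|F-a|\geq\delta$
on the compact set $V'\cap\partial O$, and put
\[
 W=\{z\in V'\cap O:|F(z)-a|<\delta\}.
\]
By (b), a leafwise path that starts in $W$ cannot reach $\partial O$, and so it
stays in $W$. Thus $W$ is an $\F$-invariant open neighborhood of $\Lf'$ in $V'$.
Its leaves are closed in $U$ and contained in the compact set $\overline O$, so
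they are compact.

Apply this construction to $\Lf'=\Lf$, and call the resulting set $V$. It is an
invariant analytic subset of a neighborhood of $\Lf$, and all its leaves are
compact. Now apply the construction to each leaf of $V$. Since $O$ can be
arbitrarily small, each of them is stable for $\F_V$. By (a),
\[
 \dim(V,\Lf)=\dim\F+\dim\Tor>\dim\F.
\]

Finally, let $Z'$ be a sufficiently small representative of $\Tor$. Then
$Z'\subset V$ by (a), so the saturation of $Z'$ is contained in $V$. Conversely,
any $y\in V$ close enough to a point $x\in\Lf$ lies in the leaf of
$\pi_c(y)\in Z'$, where $c$ joins $x$ to $0$. Hence $V$ and the saturation of
$Z'$ have the same germ along $\Lf$.
\end{proof}

\begin{rem}
The part of a leaf of $V$ that lies in $O_i'$ is contained in at most
$|\Gamma|^n$ plaques of $O_i$. Therefore the leaves of $V$ have uniformly
bounded volume for any Hermitian metric on $M$.
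\end{rem}

\end{document}
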